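\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{enumitem}
\usepackage{parskip}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\diag}{diag}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{notation}[thm]{Notation}
\newtheorem*{mainthm}{Theorem \ref{main}}

\title{Radicality of Ideals of Orthogonal Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The conditions for $n$ vectors in a $d$-dimensional quadratic space to be pairwise orthogonal generate an ideal $I(d,n)$. Casabella and Sammartano conjectured that this ideal is always radical. We show that $I(13,12)$ is not radical, and in characteristic zero we determine, for every $d\geq 13$, exactly which of the ideals $I(d,n)$ are radical.
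\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $\kk$ be a field of characteristic different from $2$, and let $V=\kk^d$ carry the standard symmetric bilinear form. Let $x_1,\dots,x_n$ be generic vectors of $V$, and let $S(d,n)$ be the polynomial ring in their $dn$ coordinates. The \textit{ideal of orthogonal frames} is
\begin{equation*}
I(d,n)=(\langle x_i,x_j\rangle \mid 1\leq i<j\leq n)\subset S(d,n).
\end{equation*}
If only the products indexed by the edges of a graph are used, one obtains the \textit{Lov\'asz--Saks--Schrijver ideal} of that graph. Thus $I(d,n)$ is the ideal attached to the complete graph.

These ideals come from the study of orthogonal representations of graphs in \cite{LSS}. For $d=1$ they are squarefree monomial ideals, and Herzog, Macchia, Saeedi Madani and Welker \cite{HMSW} proved that they are radical for $d=2$. Conca and Welker \cite{CW} showed that the ideal of a fixed graph is a radical complete intersection for large $d$, and they found non-complete graphs whose ideal is not radical for $d=3$.

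The complete graph was studied by Casabella and Sammartano \cite{CS}. They classified the components of the zero set of $I(d,n)$, determined when the ideal is prime or a complete intersection, and proved that it is generically reduced. In particular, $I(d,n)$ is radical whenever it is a complete intersection. They conjectured that it is radical for all $d$ and $n$ \cite[Conjecture 6]{CS}, and raised the related question of embedded primes of Lov\'asz--Saks--Schrijver ideals \cite[Question 8.6]{CS}.

We disprove the conjecture and find the exact range in which it holds, for all $d\geq 13$. Set
\begin{equation*}
N(d)=\left\lfloor \frac d2\right\rfloor+\left\lceil \frac{1+\sqrt{4d+1}}{2}\right\rceil .
\end{equation*}
The second summand is the largest integer $r$ with $(r-1)(r-2)<d$.

\begin{mainthm}
Let $\kk$ have characteristic $0$.
\begin{enumerate}[label=$($\alph*$)$]
\item If $n\leq N(d)$, then $I(d,n)$ is radical.
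\item If $d\geq 13$ and $n>N(d)$, then $I(d,n)$ has an embedded prime, and so is not radical.
\end{enumerate}
\end{mainthm}

Part (a) reaches beyond complete intersections. The additional cases are those with $d$ even, $n=d/2+r$ and $\binom{r-1}{2}<d/2<\binom r2$, such as $(d,n)=(4,5)$, $(8,8)$ and $(10,9)$. The theorem does not decide the cases with $3\leq d\leq 12$ and $n>N(d)$. We also show that the conjecture fails in every odd characteristic, and that there is no uniform bound on the order of the nilpotents (Corollary \ref{examples}).

The use of a sparse special case in part (b) echoes Tarasova's work on residual intersections \cite{T}. There a colon ideal is first computed for one sparse choice of generators, modelled on a graph, where explicit monomials appear. The answer is then carried to the generic choice by a specialization theorem and Nakayama's lemma.

In Section \ref{Slices} we find the family of ideals used to prove part (b). We show that, for odd $d$, slices of $I(d,n)$ are generated by the quadrics through $n$ moving points of a projective space (Theorem \ref{slice}). In Section \ref{Special} we build a sparse set of points from a complete graph. The saturation of its quadrics is obtained by adjoining cubic monomials (Theorem \ref{special}). It is known that quadrics can cut out a set of points without generating its ideal; see Ein, Eisenbud and Katz \cite{EEK}, and Gesmundo, Kayser and Telen \cite{GKT} for general points. What is new here is that this phenomenon controls the radicality of $I(d,n)$.

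In Section \ref{Main Section} we prove that the saturation commutes with specialization (Theorem \ref{specialization}), so the monomials lift to nilpotents. Adding points to the special set then gives part (b). Part (a) is deduced from the computation of Koszul homology by Sam, Snowden and Weyman \cite{SSW}.

\section{Slices}\label{Slices}

In this section we fix notation and describe two open subsets of the scheme of orthogonal frames.

The ideal $I(d,n)$ is defined over the prime field, which is perfect. Hence neither radicality nor the presence of an embedded prime changes when the field is extended, and from now on we take $\kk$ to be algebraically closed. We write
\begin{equation*}
R(d,n)=S(d,n)/I(d,n),\qquad t_i=\langle x_i,x_i\rangle .
\end{equation*}
We will use that being reduced, and having no embedded primes, both ascend and descend along smooth surjective morphisms.

\begin{lem}\label{reduction}
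\begin{enumerate}[label=$($\alph*$)$]
\item If $I(d,n+1)$ is radical, then so is $I(d,n)$. If the generators of $I(d,n+1)$ form a regular sequence, then so do those of $I(d,n)$.
\item Let $d,n\geq 2$. The ring $R(d,n)_{t_i}$ is reduced, or has an embedded prime, if and only if the same is true of $R(d-1,n-1)$. Moreover
\begin{equation*}
\dim R(d,n)_{t_i}=\dim R(d-1,n-1)+d.
\end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
Setting $x_{n+1}=0$ shows that $R(d,n)$ is a retract of $R(d,n+1)$. This gives the first claim of (a). The second holds because a subsequence of a homogeneous regular sequence is regular.

For (b) we may take $i=n$. Let $U\subset V$ be the set of vectors $v$ with $\langle v,v\rangle\neq 0$, and let $H=O(V)\times\mathbb{G}_m$. This group acts on $\Spec R(d,n)_{t_n}$, with $\mathbb{G}_m$ scaling $x_n$, and the morphism $x_n:\Spec R(d,n)_{t_n}\to U$ is equivariant. Its fiber over the last basis vector is $\Spec R(d-1,n-1)$. The orbit map $H\to U$ of this vector is smooth and surjective, and
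\begin{equation*}
H\times_U\Spec R(d,n)_{t_n}\cong H\times\Spec R(d-1,n-1).
\end{equation*}
All the claims follow.
\end{proof}

The second open subset contains frames of isotropic vectors. To describe it we need notation for families of points.

\begin{notation}\label{points}
Let $D$ be a local $\kk$-algebra, let $D[z]=D[z_1,\dots,z_r]$, and let $b=(b_1,\dots,b_n)$ be vectors in $D^r$. Let $I_b\subset D[z]$ be the ideal generated by the forms that vanish at every $b_i$, and let $\fa_b$ be the ideal generated by the quadrics in $I_b$. Call $b$ \emph{admissible} if the $b_i$ span $D^r$ and the evaluation map $D[z]_2\to D^n$ is surjective. When $D=\kk$ we regard $b$ as a set of points $\Gamma\subset\mathbb{P}^{r-1}$ and write $I_\Gamma$ and $\fa_\Gamma$.
\end{notation}

By Nakayama's lemma, $b$ is admissible if and only if its reduction modulo the maximal ideal of $D$ is admissible.

\begin{thm}\label{slice}
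Let $\Gamma\subset\mathbb{P}^{r-1}$ be an admissible set of $n$ points, and suppose $h=n-r\geq 1$. There are a regular local $\kk$-algebra $D$ with residue field $\kk$ and a lift $b$ of $\Gamma$ to $D^r$ with the following properties.
\begin{enumerate}[label=$($\alph*$)$]
\item If $D[z]/\fa_b$ has an embedded prime, then so does $R(2h+1,n)$.
\item If $D[z]/\fa_b$ has a nilpotent element whose $\nu$-th power is nonzero, then so does $R(2h+1,n)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $B_0$ be a generic $r\times h$ matrix, and let $b_1,\dots,b_n$ be the columns of $B=(B_0\mid 1_r)$. Let $Z$ be the scheme of triples $(B_0,t,z)$, with $t\in\mathbb{A}^n$ and $z\in\mathbb{A}^r$, defined by
\begin{equation}\label{Zeq}
zz^T=\sum_{i=1}^n t_i\,b_ib_i^T .
\end{equation}
We first show that an open subscheme of $\Spec R(2h+1,n)$ is the product of $Z$ with a smooth variety.

Write $V$ as the orthogonal sum of $h$ hyperbolic planes and a line. The coordinates of $x_1,\dots,x_n$ then form two $h\times n$ matrices $A,C$ and a row $y$, in such a way that $\Spec R(2h+1,n)$ is the scheme of tuples $(A,C,y,t)$ with
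\begin{equation}\label{Gram}
A^TC+C^TA+y^Ty=\diag(t).
\end{equation}
Write $A=(A_0\mid A_1)$ with $A_0$ square, and invert $\det A_0$. Put
\begin{equation*}
B_0=-(A_0^{-1}A_1)^T,\qquad P=\begin{pmatrix}1_h&0\\ B_0&1_r\end{pmatrix}.
\end{equation*}
Then $AP^T=(A_0\mid 0)$. Define $C_0,C_1,y_0,z$ by $CP^T=(C_0\mid C_1)$ and $yP^T=(y_0\mid z^T)$. The entries of $A_0,B_0,C_0,C_1,y_0,z,t$ are a new system of coordinates.

Multiply (\ref{Gram}) by $P$ on the left and by $P^T$ on the right. The upper left block expresses $A_0^TC_0+C_0^TA_0$ in terms of $B_0,y_0,z,t$. The off-diagonal block does the same for $A_0^TC_1$. The lower right block is (\ref{Zeq}). The only coordinates left free are $A_0$, $y_0$ and the skew-symmetric part of $A_0^TC_0$. Therefore
\begin{equation}\label{product}
\Spec R(2h+1,n)_{\det A_0}\cong Z\times GL_h\times\mathbb{A}^{h+\binom h2}.
\end{equation}

After reordering $\Gamma$ and changing coordinates, its last $r$ points are the coordinate points. So $\Gamma$ is given by a closed point of $\Spec\kk[B_0]$. Let $D$ be the local ring at that point. Identify the symmetric $r\times r$ matrices over $D$ with the dual of $D[z]_2$, so that $b_ib_i^T$ is evaluation at $b_i$. Since $b$ is admissible, the $b_ib_i^T$ are a basis of a direct summand, whose annihilator is $(I_b)_2$. Equation (\ref{Zeq}) says that $zz^T$ lies in this summand and has coordinates $t$. Hence, over $D$, it expresses the $t_i$ as quadrics in $z$, and the remaining equations generate $\fa_b$.

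Thus $D[z]/\fa_b$ is a localization of the coordinate ring of $Z$. Now (a) follows from (\ref{product}), and so does (b) after clearing denominators.
\end{proof}

\section{Special Case}\label{Special}

We now construct sets of points for which the saturation of $\fa_\Gamma$ can be written down and is larger than $\fa_\Gamma$. In Section \ref{Main Section} we will pass from these sets to the families of Theorem \ref{slice}.

\begin{notation}\label{config}
Fix $m\geq 3$ and $c\geq 0$, and let $r=m+\binom m2+c$. Name the $r$ variables of $\kk[z]$ as follows: $v_i$ for each vertex $i$ of the complete graph $K_m$, $u_e$ for each edge $e$, and $s_1,\dots,s_c$. Let $\Gamma(m,c)$ consist of
\begin{enumerate}[label=$($\alph*$)$]
\item for each edge $e=\{i,j\}$, the four points with $u_e=1$, $v_i=\pm1$, $v_j=\pm1$ and all other coordinates zero;
\item the $c$ coordinate points belonging to $s_1,\dots,s_c$.
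\end{enumerate}
Let $\fb$ be the ideal generated by the quadrics
\begin{equation*}
u_eu_f\ \ (e\neq f),\qquad u_ev_i\ \ (i\notin e),\qquad v_i^2-\sum_{e\ni i}u_e^2,
\end{equation*}
together with the products of each $s_l$ with every other variable.
\end{notation}

The set $\Gamma(m,c)$ has $n=4\binom m2+c$ points, and $\fb$ vanishes on it. The smallest case is $\Gamma(3,0)$, which consists of twelve points on three planes in $\mathbb{P}^5$.

\begin{thm}\label{special}
The set $\Gamma=\Gamma(m,c)$ is admissible, $\fa_\Gamma=\fb$, and
\begin{equation*}
I_\Gamma=\fb+(v_iv_jv_l\mid i<j<l).
\end{equation*}
The ideals $I_\Gamma$ and $\fb$ agree in all degrees greater than $m$, but no nonzero linear combination of squarefree monomials in the $v_i$ lies in $\fb$.
\end{thm}

\begin{proof}
The four points of an edge $\{i,j\}$ span the coordinate plane of $u_{\{i,j\}},v_i,v_j$, so $\Gamma$ spans $\mathbb{P}^{r-1}$.

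Fix a degree $p\geq 2$ and consider the $n$ monomials
\begin{equation}\label{basis}
s_l^p,\qquad u_e^p,\quad u_e^{p-1}v_i,\quad u_e^{p-1}v_j,\quad u_e^{p-2}v_iv_j\qquad (e=\{i,j\}).
\end{equation}
The four monomials belonging to $e$ restrict to the functions $1,v_i,v_j,v_iv_j$ on the four points of $e$, and vanish at all other points of $\Gamma$. So (\ref{basis}) restricts to a basis of the functions on $\Gamma$. Taking $p=2$ shows that $\Gamma$ is admissible.

Modulo $\fb$, we may replace each $v_i^2$ by $\sum_{e\ni i}u_e^2$, and so work with monomials that are squarefree in the $v_i$. Such a monomial of degree $p$ lies in $\fb$, or appears in (\ref{basis}), or is a product of $p\geq 3$ distinct variables $v_i$. Products of the last kind vanish on $\Gamma$. Hence they span $(I_\Gamma/\fb)_p$. There are none when $p=2$ or $p>m$. This proves all the claims but the last.

Finally, $\fb$ is contained in the monomial ideal generated by the $u_e$, the $s_l$ and the $v_i^2$. This ideal contains no squarefree monomial in the $v_i$.
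\end{proof}

The next lemma will allow us to add further points to $\Gamma(3,c)$.

\begin{lem}\label{birational}
The rational map given by the quadrics through $\Gamma(3,c)$ is birational onto its image.
\end{lem}

\begin{proof}
Let $e,f,g$ be the three edges in any order, and let $i$ be the vertex not on $e$. Then
\begin{equation*}
\frac{u_g}{u_f}=\frac{u_eu_g}{u_eu_f},\qquad \frac{v_i}{u_f}=\frac{u_ev_i}{u_eu_f},\qquad \frac{s_l}{u_f}=\frac{u_es_l}{u_eu_f}.
\end{equation*}
So ratios of quadrics in $\fb$ generate the function field of $\mathbb{P}^{r-1}$.
\end{proof}

\section{Main Result}\label{Main Section}

A nilpotent element on one fiber of a family need not lift to a nilpotent on the total space. We first show that it does lift in our situation (Theorem \ref{specialization}). We then construct enough sets of points to prove part (b) of the main theorem (Lemma \ref{existence}), and finally we prove part (a).

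Call an admissible set $\Gamma$ a \textit{gap set} if $\fa_\Gamma\neq I_\Gamma$ but the two ideals agree in all large degrees. By Theorem \ref{special}, each $\Gamma(m,c)$ is a gap set.

\begin{thm}\label{specialization}
Let $D$ be a Noetherian local domain containing $\kk$, with residue field $\kk$, and let $b$ be a lift of a gap set $\Gamma$ to $D^r$. Then:
\begin{enumerate}[label=$($\arabic*$)$]
\item $I_b=\fa_b:(z)^\infty$, and the map $D[z]\to\kk[z]$ sends $I_b$ onto $I_\Gamma$ and $\fa_b$ onto $\fa_\Gamma$;
\item if $F\in I_\Gamma$ is a form with $F^\nu\notin\fa_\Gamma$, then $D[z]/\fa_b$ has a nilpotent element whose $\nu$-th power is nonzero;
\item $D[z]/\fa_b$ has an embedded prime.
\end{enumerate}
\end{thm}

\begin{proof}
Both $I_b$ and $I_\Gamma$ vanish in degrees at most $1$, since the points span. Choose a linear form over $\kk$ that vanishes at no point of $\Gamma$. Its values at the $b_i$ are units. Multiplying by its powers shows that the evaluation map $D[z]_p\to D^n$ is surjective for every $p\geq 2$. So its kernel $(I_b)_p$ is a direct summand of $D[z]_p$, and $(I_b)_p\otimes_D\kk=(I_\Gamma)_p$. This gives the claims about images in (1), and also
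\begin{equation*}
(I_b/\fa_b)_p\otimes_D\kk\cong(I_\Gamma/\fa_\Gamma)_p .
\end{equation*}
By Nakayama's lemma, $(I_b/\fa_b)_p=0$ for large $p$. Thus $I_b\subseteq\fa_b:(z)^\infty$. Equality holds because each $b_i$ has a unit coordinate, so that $I_b$ is saturated.

For (2), lift $F$ to a form $\widetilde F\in I_b$. High powers of $\widetilde F$ lie in $\fa_b$, since $\widetilde F$ has positive degree. On the other hand $\widetilde F^\nu\notin\fa_b$, because $F^\nu\notin\fa_\Gamma$.

For (3), the module $I_b/\fa_b$ is nonzero and is killed by a power of $(z)$. So some associated prime of $\fa_b$ contains $(z)$. The kernel of the map $D[z]\to D[\tau]$, $z\mapsto\tau b_1$, is a prime that contains $\fa_b$ and is strictly contained in $(z)$. Hence that associated prime is not minimal.
\end{proof}

Together with Theorem \ref{slice}, this shows that
\begin{equation}\label{criterion}
\parbox{0.8\textwidth}{if $\mathbb{P}^{r-1}$ contains a gap set of $r+h$ points, $h\geq 1$, then $I(2h+1,r+h)$ has an embedded prime.}
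\end{equation}
The special case already disproves the conjecture.

\begin{cor}\label{examples}
\begin{enumerate}[label=$($\alph*$)$]
\item In every characteristic other than $2$, the ideal $I(d,n)$ has an embedded prime whenever $n\geq d-1\geq 12$.
\item In characteristic $0$, let $\nu\geq 1$ and $m=3\nu$. Then $R(3m^2-5m+1,\,2m^2-2m)$ has a nilpotent element whose $\nu$-th power is nonzero.
\end{enumerate}
\end{cor}

\begin{proof}
The set $\Gamma(3,c)$ has $n=12+c$ and $r=6+c$. So (\ref{criterion}) gives (a) for $d=13$, and Lemma \ref{reduction}(b) gives it for larger $d$ by induction.

For (b), take $\Gamma=\Gamma(m,0)$, for which $n=2m^2-2m$ and $2(n-r)+1=3m^2-5m+1$. The cubic $F=\sum_{i=1}^{\nu}v_{3i-2}v_{3i-1}v_{3i}$ lies in $I_\Gamma$. Modulo the $u_e$ and the $v_i^2$ we have $F^\nu\equiv\nu!\,v_1\cdots v_m\not\equiv0$, so $F^\nu\notin\fa_\Gamma$. Now apply Theorems \ref{specialization} and \ref{slice}.
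\end{proof}

For the rest of the paper $\kk$ has characteristic $0$. We will use the general position theorem \cite[Chapter III, \S1]{ACGH}, combined with Bertini's theorem. It says that if $Y$ is an irreducible nondegenerate projective variety of positive dimension and codimension $g$, then a general linear space of dimension $g$ meets $Y$ in a reduced set of at least $g+1$ points, any $g+1$ of which are linearly independent.

\begin{lem}\label{existence}
If $r\geq 6$ and $r+6\leq n\leq\binom r2$, then $\mathbb{P}^{r-1}$ contains a gap set of $n$ points.
\end{lem}

\begin{proof}
Let $\Gamma_0=\Gamma(3,r-6)$, which has $r+6$ points. We must add $a=n-r-6$ points, and we may assume $a\geq1$. Let $X$ be the blowup of $\mathbb{P}^{r-1}$ along $\Gamma_0$. The quadrics in $I_{\Gamma_0}$ define $\Gamma_0$ as a scheme, so they give a morphism $\phi$ from $X$ to a projective space. By Lemma \ref{birational}, $\phi$ is birational onto its image $Y$. This image is irreducible and nondegenerate, of codimension
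\begin{equation*}
g=\binom{r+1}{2}-(r+6)-r=\binom r2-r-6\geq a .
\end{equation*}
Let $Y^\circ\subseteq Y$ be a dense open set over which $\phi$ is an isomorphism and whose preimage misses the exceptional divisors.

A general linear space of dimension $g$ meets $Y$ only in $Y^\circ$. Choose $a$ of the intersection points, and let $\Lambda$ be their span. By the general position theorem, the scheme $\Lambda\cap Y$ consists of exactly these $a$ reduced points. Let $p_1,\dots,p_a$ be their preimages, and put $\Gamma=\Gamma_0\cup\{p_1,\dots,p_a\}$. Since the $\phi(p_i)$ are linearly independent, the $p_i$ impose independent conditions on $(I_{\Gamma_0})_2$. Hence $\Gamma$ is admissible.

The quadrics through $\Gamma$ correspond to the hyperplanes containing $\Lambda$, and $\phi^{-1}(\Lambda)$ is the reduced scheme $\{p_1,\dots,p_a\}$. So these quadrics define $\Gamma$ as a scheme away from $\Gamma_0$. At a point of $\Gamma_0$, their linear parts have no common zero on the exceptional divisor, so they generate the maximal ideal. Therefore $\fa_\Gamma$ and $I_\Gamma$ agree in large degrees.

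It remains to see that they differ. Let $L$ be a linear form vanishing at no $p_i$. There is a quadric $G\in I_{\Gamma_0}$ such that $v_1v_2v_3-LG$ vanishes at every $p_i$. This cubic lies in $I_\Gamma$. By Theorem \ref{special} it does not lie in $\fa_{\Gamma_0}$, and $\fa_{\Gamma_0}$ contains $\fa_\Gamma$.
\end{proof}

We turn to radicality. Here we compare $I(d,n)$ with the ideal of all products $\langle x_i,x_j\rangle$, $i\leq j$, whose Koszul homology is known.

\begin{notation}\label{modules}
Write $S=S(d,n)=\Sym(E\otimes V)$, where $\dim E=n$. Let $Q=\Sym(\Sym^2E)$. Its variables $q_{ij}$, $i\leq j$, have degree $2$ and act on $S$ as $\langle x_i,x_j\rangle$. The irreducible $O(V)$-modules $V_\lambda$ are indexed by the partitions with $\lambda_1'+\lambda_2'\leq d$, where $\lambda'$ is the transpose of $\lambda$. Write
\begin{equation*}
S=\bigoplus_\lambda V_\lambda\otimes M_\lambda .
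\end{equation*}
Each $M_\lambda$ is a finitely generated graded $Q$-module. Let $F^\lambda_\bullet$ be its minimal free resolution.
\end{notation}

For a partition $\mu$, define a strictly decreasing sequence $a(\mu)$ by
\begin{equation*}
a_i(\mu)=\mu_i'-\frac d2-i+1\qquad(i\geq 1).
\end{equation*}
The condition $\mu_1'+\mu_2'\leq d$ is equivalent to $a_1(\mu)+a_2(\mu)<0$. Call $\mu$ \textit{regular} if the numbers $|a_i(\mu)|$ are distinct. In that case there is a unique element of the Weyl group of type $D_\infty$, acting by finite permutations and even numbers of sign changes, that takes $a(\mu)$ to $a(\lambda)$ for a partition $\lambda$ with $\lambda_1'+\lambda_2'\leq d$. Write $\tau(\mu)=\lambda$. The length of this Weyl group element is
\begin{equation*}
\iota(\mu)=\#\{i<j\mid a_i(\mu)+a_j(\mu)>0\}.
\end{equation*}

\begin{thm}\cite[\S4]{SSW}\label{SSW}
As a representation of $GL(E)\times O(V)$,
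\begin{equation*}
\Tor_i^Q(S,\kk)\cong\bigoplus_{\mu\ \mathrm{regular},\ \iota(\mu)=i}\mathbf{S}_\mu(E)\otimes V_{\tau(\mu)}.
\end{equation*}
The summand indexed by $\mu$ lies in degree $|\mu|$, and is zero unless $\mu$ has at most $n$ rows.
\end{thm}

We need only the following consequence, which says that the long resolutions are linear.

\begin{lem}\label{linear}
Let $h=\lfloor d/2\rfloor$ and $n=h+r$ with $r\geq 1$. Suppose that $F^\lambda_i\neq0$ for some $i>\binom r2$. Then $d$ is even, $i\leq\binom{r+1}{2}$, the partition $\lambda$ has exactly $h$ rows, and $F_i^\lambda$ is generated in degree $|\lambda|+2i$.
\end{lem}

\begin{proof}
By Theorem \ref{SSW}, the generators of $F_i^\lambda$ lie in degrees $|\mu|$, where $\mu$ is regular, has at most $n$ rows, and satisfies $\iota(\mu)=i$ and $\tau(\mu)=\lambda$. Fix such a $\mu$. Let $\mathcal{A}$ be the set of absolute values of the entries of $a(\mu)$, and let $\mathcal{P}\subseteq\mathcal{A}$ be the set of positive entries. Every element of $\mathcal{P}$ is at most $n-d/2\leq r$. A sum of two entries is positive exactly when the one of larger absolute value is positive. So
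\begin{equation*}
i=\sum_{\alpha\in\mathcal{P}}\#\{\beta\in\mathcal{A}\mid\beta<\alpha\}.
\end{equation*}
If $\mathcal{A}$ had at most $r$ elements in the interval $[0,r]$, this sum would be at most $0+1+\dots+(r-1)=\binom r2$. So it has more than $r$. When $d$ is odd the entries lie in $\frac12+\mathbb{Z}$, and this is impossible. Hence $d$ is even and $\mathcal{A}\supseteq\{0,1,\dots,r\}$. It follows that
\begin{equation*}
i=\sum_{\alpha\in\mathcal{P}}\alpha\leq\binom{r+1}{2}.
\end{equation*}
Since $0\in\mathcal{A}$, the sequence $a(\lambda)$ is obtained from $a(\mu)$ by negating the entries in $\mathcal{P}$ and sorting. Thus $a_1(\lambda)=0$, which means $\lambda_1'=h$, and $|\mu|-|\lambda|=2\sum_{\alpha\in\mathcal{P}}\alpha=2i$.
\end{proof}

The next lemma is a form of the acyclicity lemma of Peskine and Szpiro \cite{PS}.

\begin{lem}\label{torsion}
Let $T=\kk[t_1,\dots,t_n]$ and $\ft=(t_1,\dots,t_n)$. Let $G_\bullet$ be a finite complex of finitely generated graded free $T$-modules, zero in negative homological degrees, such that $H_j(G_\bullet)$ has finite length for all $j\geq1$. Then, for every $i\geq0$, the module $H^0_\ft(H_i(G_\bullet))$ is a graded subquotient of $G_{n+i}\otimes_TH^n_\ft(T)$.
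\end{lem}

\begin{proof}
Tensor $G_\bullet$ with the \v{C}ech complex on $\ft$. Since $T$ has local cohomology only in degree $n$, we obtain a spectral sequence
\begin{equation*}
H^p_\ft(H_j(G_\bullet))\Longrightarrow H_{n+j-p}\bigl(G_\bullet\otimes_TH^n_\ft(T)\bigr).
\end{equation*}
No differential enters the term $H^0_\ft(H_i(G_\bullet))$. Those leaving it land in subquotients of $H^p_\ft(H_{i+p-1}(G_\bullet))$ with $p\geq2$, and these modules are zero. So the term survives.
\end{proof}

\begin{thm}\label{radical}
Let $h=\lfloor d/2\rfloor$, let $r\geq2$ satisfy $(r-1)(r-2)<d$, and let $n\leq h+r$. Then:
\begin{enumerate}[label=$($\arabic*$)$]
\item $I(d,n)$ is radical;
\item if $d$ is odd or $h\geq\binom r2$, the generators of $I(d,n)$ form a regular sequence.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $d$. If $d=1$, then $n\leq2$ and both claims are clear. Let $d\geq2$. By Lemma \ref{reduction}(a) we may assume $n=h+r$. The hypothesis gives $h\geq\binom{r-1}{2}$, and so
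\begin{equation}\label{nbig}
n>\binom r2 .
\end{equation}

We claim that both conclusions hold for $I(d-1,n-1)$. If $d$ is even, then $d-1$ is odd, $n-1=\lfloor(d-1)/2\rfloor+r$, and $(r-1)(r-2)<d-1$ by parity. If $d$ is odd, put $r'=\max\{r-1,2\}$. Then $n-1\leq h+r'$ and $h\geq\binom{r'}{2}$, so also $(r'-1)(r'-2)<2h=d-1$. In both cases the induction hypothesis gives the claim.

By Lemma \ref{reduction}(b), each ring $R(d,n)_{t_j}$ is therefore reduced, of dimension
\begin{equation*}
(d-1)(n-1)-\binom{n-1}{2}+d=dn-\binom n2 .
\end{equation*}
Thus the nilradical of $R(d,n)$ is contained in $H^0_\ft(R(d,n))$. Moreover, the positive Koszul homology of the generators of $I(d,n)$ vanishes after inverting any $t_j$.

Let $T=Q/(q_{ij}\mid i<j)=\kk[t_1,\dots,t_n]$, with each $t_j$ of degree $2$, and put $G^\lambda_\bullet=F^\lambda_\bullet\otimes_QT$. The Koszul homology of the generators of $I(d,n)$ is
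\begin{equation*}
\Tor^Q_i(S,T)=\bigoplus_\lambda V_\lambda\otimes H_i(G^\lambda_\bullet).
\end{equation*}
So Lemma \ref{torsion} applies to every $G^\lambda_\bullet$.

Under the hypothesis of (2), Lemma \ref{linear} and (\ref{nbig}) give $F^\lambda_i=0$ for all $i>n$. Here, for even $d$, we use $\binom{r+1}{2}=\binom r2+r\leq n$. By Lemma \ref{torsion}, $H_i(G^\lambda_\bullet)=0$ for all $i\geq1$. This proves (2).

For (1), suppose the nilradical is nonzero. It is stable under $O(V)$, so it contains a homogeneous copy of some $V_\lambda$. Then $H^0_\ft(H_0(G^\lambda_\bullet))\neq0$, and so $F^\lambda_n\neq0$ by Lemma \ref{torsion}. By (\ref{nbig}) and Lemma \ref{linear}, $d=2h$, the partition $\lambda$ has $h$ rows, and $F_n^\lambda$ is generated in degree $|\lambda|+2n$. Since $H^n_\ft(T)$ lives in degrees at most $-2n$, Lemma \ref{torsion} shows that our copy of $V_\lambda$ lies in degree at most $|\lambda|$.

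Write $V$ as a sum of $h$ hyperbolic planes. The variables of $S$ then form two $h\times n$ matrices $A$ and $C$, and the Gram matrix is $A^TC+C^TA$. There is a one-parameter subgroup of $O(V)$ giving weight $1$ to the entries of $A$ and weight $-1$ to those of $C$. Since $\lambda$ has $h$ rows, $V_\lambda$ has a nonzero vector of weight $|\lambda|$. So there is a nonzero nilpotent of $R(d,n)$ represented by a polynomial $f$ of weight $|\lambda|$ and degree at most $|\lambda|$. Such a polynomial involves only the entries of $A$. But the linear space $C=0$ consists of orthogonal frames, so $f$ vanishes on it. Hence $f=0$, a contradiction.
\end{proof}

The main theorem now follows.

\begin{thm}\label{main}
Let $\kk$ have characteristic $0$.
\begin{enumerate}[label=$($\alph*$)$]
\item If $n\leq N(d)$, then $I(d,n)$ is radical.
\item If $d\geq 13$ and $n>N(d)$, then $I(d,n)$ has an embedded prime, and so is not radical.
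\end{enumerate}
\end{thm}

\begin{proof}
Part (a) is Theorem \ref{radical}(1).

For (b), first let $d=2h+1$, so $h\geq6$, and put $r=n-h$. Since $n>N(d)$, we have $(r-1)(r-2)\geq d$, and so $\binom{r-1}{2}\geq h+1\geq7$. Hence $r\geq6$ and $r+6\leq n\leq\binom r2$. The claim follows from Lemma \ref{existence} and (\ref{criterion}).

If $d\geq14$ is even, then $N(d)=N(d-1)+1$, because $(r-1)(r-2)$ is always even. So $I(d-1,n-1)$ has an embedded prime, and Lemma \ref{reduction}(b) finishes the proof.
\end{proof}

The dictionary of Conca and Welker \cite{CW} turns this into a statement about sparse determinantal ideals.

\begin{cor}
Let $m\geq d\geq13$. Let $\Theta$ be obtained from a generic symmetric matrix of size $n+m$ by setting to zero the off-diagonal entries of its upper left $n\times n$ block. In characteristic $0$, the ideal $I_{d+1}(\Theta)$ of its $(d+1)\times(d+1)$ minors is radical if and only if $n\leq N(d)$.
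\end{cor}

\begin{proof}
By the fundamental theorems of invariant theory \cite{W} and the linear reductivity of $O(V)$, the ring $\kk[\Theta]/I_{d+1}(\Theta)$ is the ring of invariants of $R(d,n)\otimes\kk[V^m]$. So it is reduced if $R(d,n)$ is. Conversely, $O(V)$ is a closed orbit in $V^d$, so every irreducible $O(V)$-module occurs in $\kk[V^m]$. Hence a nonzero nilradical of $R(d,n)$ produces a nonzero nilpotent invariant. Now apply Theorem \ref{main}.
\end{proof}

\end{document}
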